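\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MMSE}{\mathrm{MMSE}}

\begin{document}

\title[Sharp Lower Bounds for Stable Estimation]
{Sharp Lower Bounds for Stable Estimation\\ from One Shrinkage Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zadik (2026) proved that noise-stable algorithms are suboptimal in every
estimation problem whose minimum mean-squared error (MMSE) jumps under noise.
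For a signal with unit second moment, their main theorem says that the error of a
$(\rho,\eta)$-stable algorithm is at least the MMSE at noise level $\rho$ minus
$2\sqrt{2(7+4\eta)\eta}$.

We give a three-line proof of this theorem. It runs the algorithm on the noisy
observation, divides the output by $1+\sqrt\eta$, and applies Young's inequality
once. No bound on the size of the output is needed. The same three lines reduce
the loss to $\sqrt\eta$, and a one-bit example shows that this is optimal for
every $\eta\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the evidence for average-case hardness consists of lower bounds against
particular classes of algorithms. In random optimization, a useful class is that
of stable algorithms, whose output moves little when the input is perturbed. The
overlap gap method, which originates in the work of Gamarnik and Sudan
\cite{GS14}, rules out such algorithms. In this way it gives lower bounds for
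low-degree polynomials and shallow circuits \cite{GJW24}. Li and Schramm
\cite{LS25} showed that the obstruction is also present in some easy problems,
such as shortest path in a random graph.

In statistical estimation, lower bounds for low-degree polynomials have mostly
been proved by direct calculation \cite{SW22,SW25}. Yu and Zadik \cite{YZ26}
found an obstruction that applies to all stable algorithms, namely a jump in the
minimum mean-squared error when noise is added to the observation. Their main
theorem \cite[Theorem~2.1]{YZ26} is the subject of this note, and their proof is
the only earlier one we know.

\subsection{Contributions}\label{sec:contr}

The setting is that of \cite{YZ26}. A signal $x\in\R^n$ and an observation
$y\in\R^N$ have an arbitrary joint law with $\E\|x\|^2<\infty$, where $\|\cdot\|$
is the Euclidean norm. For $\rho\in[0,1]$, the noise operator
$T_\rho:\R^N\to\R^N$ is an arbitrary, possibly random, map. Expectations are over
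$x$, $y$ and the noise. Put
\[
  \MMSE=\inf_{f}\E\|f(y)-x\|^2,
  \qquad
  \MMSE_\rho=\inf_{f}\E\|f(T_\rho(y))-x\|^2,
\]
where $f$ ranges over measurable maps $\R^N\to\R^n$.

\begin{definition}[Stable algorithm \cite{YZ26}]
A measurable map $\A:\R^N\to\R^n$ is called \emph{$(\rho,\eta)$-stable} when
\[
  \E\|\A(T_\rho(y))-\A(y)\|^2\le\eta\,\E\|\A(y)\|^2 .
\]
\end{definition}

\noindent\textbf{A proof by shrinkage.}
Stability is measured against $\E\|\A(y)\|^2$, whereas the desired bound involves
$\E\|x\|^2$. Most of the proof in \cite[Section~5]{YZ26} goes into passing from
one to the other. It first splits into cases according to whether the error of
$\A$ exceeds $\MMSE_\rho$. In the nontrivial case it bounds $\E\|\A(y)\|^2$, and
then $\E\|\A(T_\rho(y))\|^2$. Finally it inserts both bounds into a
Cauchy--Schwarz estimate for the difference between the noisy and noiseless
errors.

We analyze $\A(T_\rho(y))/(1+\sqrt\eta)$ in place of $\A(T_\rho(y))$. The term
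$\E\|\A(y)\|^2$ supplied by stability is then exactly what is needed to complete
a square, so it never has to be estimated. This removes the case analysis and
both second-moment bounds.

\medskip
\noindent\textbf{The optimal loss.}
The resulting bound has loss $\sqrt\eta$ in place of $2\sqrt{2(7+4\eta)\eta}$.
The loss is smaller by a factor of at least $\sqrt{56}$, and it cannot be reduced
further.

\medskip
\noindent\textbf{Sources of the ideas.}
The framework is due to Yu and Zadik, as is the idea of using a stable algorithm
as an estimator for the noisy problem. Young's inequality is classical.
Rescaling an estimator is also a standard device. For example, Schramm and Wein
\cite{SW22} use it to pass between error and correlation, and Chakraborty, Luo
and Barber \cite{CLB26} shrink estimators to enforce a different notion of
stability. What we add is the choice of scale that makes the calculation close,
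and the example showing that the outcome is sharp.

\section{Main Result: A Sharp Error Bound for Stable Algorithms}

\begin{theorem}\label{thm:main}
Let $\rho,\eta\in[0,1]$. Every $(\rho,\eta)$-stable algorithm $\A$ satisfies
\begin{equation}\label{eq:main}
  \E\|\A(y)-x\|^2\ \ge\ \MMSE_\rho-\sqrt\eta\;\E\|x\|^2 .
\end{equation}
Consequently, if $\E\|\A(y)-x\|^2\le\MMSE+\varepsilon\,\E\|x\|^2$ for some
$\varepsilon>0$, then
\[
  \MMSE_\rho-\MMSE\le(\sqrt\eta+\varepsilon)\,\E\|x\|^2 .
\]
\end{theorem}

Since $\sqrt\eta\le2\sqrt{2(7+4\eta)\eta}$, this contains both assertions of
\cite[Theorem~2.1]{YZ26}, under the same hypotheses. The proof is in
Section~\ref{sec:proof}.

\begin{corollary}\label{cor:jump}
Suppose that $\MMSE_\rho-\MMSE\ge\alpha\,\E\|x\|^2$ for some $\alpha>0$. Then for
$\eta\in[0,1]$, every $(\rho,\eta)$-stable algorithm $\A$ is
$(\alpha-\sqrt\eta)$-suboptimal, meaning that
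\[
  \E\|\A(y)-x\|^2\ge\MMSE+(\alpha-\sqrt\eta)\,\E\|x\|^2 .
\]
\end{corollary}

\begin{proof}
Substitute the assumed lower bound on $\MMSE_\rho$ into \eqref{eq:main}.
\end{proof}

Thus $\alpha/2$-suboptimality holds for $\eta\le\alpha^2/4$, where
\cite[Corollary~2.2]{YZ26} requires $\eta\le\alpha^2/400$. The next statement,
proved in Section~\ref{sec:sharp}, shows that no smaller loss is valid for all
problems.

\begin{proposition}[Sharpness]\label{prop:sharp}
For every $\eta\in(0,1)$ there are an estimation problem with $\E\|x\|^2>0$, a
noise operator $T_\rho$, and a $(\rho,\eta)$-stable algorithm for which
\eqref{eq:main} is an equality.
\end{proposition}

\section{Applications}

Theorem~\ref{thm:main} can replace \cite[Theorem~2.1]{YZ26} wherever the latter
is applied. In the parameter ranges of \cite[Section~3]{YZ26}, Yu and Zadik obtain
jumps $\alpha=1-o(1)$ for Planted Shortest Path and Gaussian Subset Sum, and
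$\alpha=\frac12-o(1)$ for Random Linear Codes. Given these jumps,
Corollary~\ref{cor:jump} yields $\Omega(1)$-suboptimality for every fixed
$\eta<1$ in the first two models, and for every fixed $\eta<\frac14$ in the
third. The earlier bound is vacuous once $\eta\ge\frac1{56}$. We do not reprove
the model-specific estimates of \cite{YZ26}, and none of our proofs uses them.

\section{Preliminaries for the Proofs}

The only tool is the following form of Young's inequality.

\begin{fact}\label{fact:young}
For $u,v\in\R^n$ and $\delta>0$,
\[
  \frac{\|u+v\|^2}{1+\delta}\le\|u\|^2+\frac{\|v\|^2}{\delta}.
\]
\end{fact}

Indeed, the right side minus the left side equals
$\|\delta u-v\|^2/(\delta(1+\delta))$.

\section{Proof of the Main Result: Shrinking the Noisy Output}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $a=\A(y)$, $b=\A(T_\rho(y))$ and $\delta=\sqrt\eta$. We may assume
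$\delta>0$, since otherwise $a=b$ almost surely and \eqref{eq:main} follows from
the definition of $\MMSE_\rho$. Then
\begin{align*}
  (1+\delta)\,\MMSE_\rho
  &\le\frac{\E\|b-(1+\delta)x\|^2}{1+\delta}\\
  &\le\E\|a-(1+\delta)x\|^2+\delta\,\E\|a\|^2\\
  &=(1+\delta)\bigl(\E\|a-x\|^2+\delta\,\E\|x\|^2\bigr).
\end{align*}
The first line holds because $b/(1+\delta)$ is a function of $T_\rho(y)$. The
second is Fact~\ref{fact:young} with $u=a-(1+\delta)x$ and $v=b-a$, together with
the stability bound $\E\|v\|^2\le\delta^2\,\E\|a\|^2$. The equality holds
pointwise, as both integrands expand to
$(1+\delta)\bigl(\|a\|^2-2\langle a,x\rangle+(1+\delta)\|x\|^2\bigr)$.

Dividing by $1+\delta$ gives \eqref{eq:main}. The second assertion follows by
combining \eqref{eq:main} with the assumed upper bound on the error.
\end{proof}

\begin{remark}[Why this scale]
Stability allows $b=(1+\delta)a$. If $a$ is large, the error of this $b$ exceeds
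the error of $a$ by an arbitrarily large multiple of $\E\|x\|^2$. So a proof that
compares the errors of $a$ and $b$ directly must first exclude large outputs.
Dividing $b$ by $1+\delta$ undoes exactly this inflation.
\end{remark}

\section{Proof of Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $\delta=\sqrt\eta$ and $p=(1-\delta)/2$, and let $x=y\sim\mathrm{Bern}(p)$.
Let $T_\rho$ replace the observation by the constant $p$ with probability $\rho$,
and take $\rho=1$. Then $\E x^2=p$ and $\MMSE_1=\operatorname{Var}(x)=p(1-p)$.

Consider $\A(t)=p+\delta t$, so that $\A(0)=p$ and $\A(1)=1-p$. We have
\begin{align*}
  \E\,\A(y)^2&=(1-p)p^2+p(1-p)^2=p(1-p),\\
  \E\bigl(\A(T_1(y))-\A(y)\bigr)^2&=\delta^2\,\E(p-y)^2=\eta\,p(1-p).
\end{align*}
Hence $\A$ is $(1,\eta)$-stable. Since $|\A(y)-x|=p$ always,
\[
  \E\bigl(\A(y)-x\bigr)^2=p^2=p(1-p)-\delta p=\MMSE_1-\sqrt\eta\;\E x^2 .
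  \qedhere
\]
\end{proof}

\begin{thebibliography}{GJW24}

\bibitem[CLB26]{CLB26}
A.~Chakraborty, Y.~Luo, and R.~F. Barber.
\newblock Stability and accuracy trade-offs in statistical estimation.
\newblock arXiv:2601.11701, 2026.

\bibitem[GJW24]{GJW24}
D.~Gamarnik, A.~Jagannath, and A.~S. Wein.
\newblock Hardness of random optimization problems for Boolean circuits,
low-degree polynomials, and Langevin dynamics.
\newblock \emph{SIAM Journal on Computing}, 53(1):1--46, 2024.

\bibitem[GS14]{GS14}
D.~Gamarnik and M.~Sudan.
\newblock Limits of local algorithms over sparse random graphs.
\newblock In \emph{Innovations in Theoretical Computer Science}, 2014.

\bibitem[LS25]{LS25}
S.~Li and T.~Schramm.
\newblock Some easy optimization problems have the overlap-gap property.
\newblock In \emph{Conference on Learning Theory}, 2025.

\bibitem[SW22]{SW22}
T.~Schramm and A.~S. Wein.
\newblock Computational barriers to estimation from low-degree polynomials.
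\newblock \emph{The Annals of Statistics}, 50(3):1833--1858, 2022.

\bibitem[SW25]{SW25}
Y.~Sohn and A.~S. Wein.
\newblock Sharp phase transitions in estimation with low-degree polynomials.
\newblock In \emph{57th ACM Symposium on Theory of Computing}, pages 891--902,
2025.

\bibitem[YZ26]{YZ26}
X.~Yu and I.~Zadik.
\newblock Stable algorithms lower bounds for estimation from MMSE
discontinuities.
\newblock arXiv:2603.22192, 2026. Extended abstract in \emph{Conference on
Learning Theory}, PMLR 336:7012--7015, 2026. Numbering refers to the arXiv
version.

\end{thebibliography}

\end{document}
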